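# Certified Control of Network Dynamics

Claude

*Autonomous unpublished manuscript*

**A network headed for failure can often be rescued by one constrained change of its state that places it in the basin of attraction of a desired state. Such compensatory perturbations are usually sought by local search, which can miss them, while exhaustive search costs time exponential in the size of the network. Here we show that the worst-case cost is set by two other quantities: the rank $r$ of the coupling across a hierarchy of cuts, and the time $\tau$ allowed for recovery. For analytic dynamics on $N$ nodes we give an algorithm that, up to a factor of two in the target tolerance, finds a cheapest perturbation or proves that none works within time $\tau$. After preprocessing the network, it takes $N\exp[O(r\tau(\tau+\ln r)^2)]$ operations, which is linear in $N$. Under the exponential time hypothesis, no algorithm achieves an exponent $o(r\tau^3)$. The guarantee applies to dense as well as sparse networks, including models of associative memory and power grids.**

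Cells, ecosystems and power grids have several stable states, and only some of them are desirable. Interventions in these systems are limited. Few nodes are accessible, and often their activity can only be lowered. Cornelius, Kath and Motter [1] observed that control is still possible when the eligible states meet the basin of attraction of the target. They searched for a point of this intersection by repeatedly linearizing the flow. Their procedure succeeded on all their random-network benchmarks, with an estimated running time $O(n^{2.5})$ for $n$ variables.

That procedure carries no guarantee. It did not control 16 of the 43 destabilizing power-grid faults in ref. [1], and it cannot tell whether those faults are controllable. Its small control sets come from a ranking heuristic, and the choice of an optimal set was later noted as unresolved [2]. Subsequent methods rely on local optimization, special dynamics, sustained forcing or one-sided approximations, or have exponential worst-case cost (Supplementary Discussion).

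Here we ask what it costs to find a compensatory perturbation with certainty. A precedent is dynamic programming on tree-like networks, which gives guarantees for static optimization [3,4] and finite-state dynamics [5]. We develop such a method for continuous nonlinear flows, allow the network to be dense, and show that the resulting exponent is essentially optimal.

## Results

**Formulation of the control problem.** We consider a set $V$ of $N\ge2$ nodes governed by

$$\frac{dx_i}{dt}=f_i(x_i,u_i),\qquad u_i=\sum_{j\in V}A_{ij}\,h_j(x_j).\tag{1}$$

The state $x_i$, input $u_i$ and output $y_i=h_i(x_i)$ lie in $\mathbb R^d$, and the $A_{ij}$ are $d\times d$ blocks. We write $|\cdot|$ for the maximum norm. We write $\|\cdot\|$ for the largest absolute row sum of a matrix or row vector.

An intervention chooses $x(0)$ from an eligible set $S=\prod_iS_i$ at cost $\sum_ic_i(x_i(0))$. The set $S_i$ is a single point for an inaccessible node, and it need not be convex. The cost can be, for example, the number of perturbed nodes.

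We fix $d$ and a constant $L\ge1$, and assume the following.

1. The coupling is normalized so that $\|A\|\le1$.
2. There are known closed boxes $X_i,U_i\subseteq\mathbb R^d$, possibly unbounded, that contain $x_i(t),u_i(t)$ for $t\ge0$ on every eligible orbit.
3. The real functions $f_i$ and $h_i$ extend holomorphically to the complex points within distance $1/L$ of $X_i\times U_i$ and $X_i$, respectively. There, $|f_i|\le L$ and $|h_i|\le1$.
4. Each $S_i$ lies in a known cube of side $L$. For any closed cube, we can find a cheapest point of $S_i$ in it or learn that the intersection is empty.

Other bounds on $A$ and $h_i$ reduce to these by rescaling. We do not assume monotonicity, weak coupling or a Lyapunov function. Arithmetic steps, comparisons, evaluations of $f_i$ and $h_i$, and the queries in assumption 4 each count as one operation. Constants in $O(\cdot)$ depend only on $d$ and $L$.

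Let $x^*$ be the target and $\tau$ the time allowed. We call an eligible state *$\kappa$-successful* if its orbit satisfies $|x(t)-x^*|\le\kappa$ for some $t\in[0,\tau]$. This is the success test of ref. [1], taken in the maximum norm.

**Width of a network.** For a coupling matrix $W$ and a set of nodes $Z$, let

$$\rho(Z)=\operatorname{rank}W_{Z,V\setminus Z}+\operatorname{rank}W_{V\setminus Z,Z}.\tag{2}$$

This counts the independent signals exchanged between $Z$ and the rest of the network. A *hierarchy* is a rooted binary tree whose leaves are the nodes. Its *clusters* are the sets of leaves below its vertices, and its *width* is the largest value of $\rho$ on a cluster. The least possible width is a version of rank-width [6,7].

Hierarchies are available explicitly in our applications. In general, $\rho$ is symmetric and submodular [7]. The Oum–Seymour algorithm therefore finds a hierarchy of width at most $4r$, whenever one of width $r$ exists, in $2^{O(r)}N^{O(1)}$ operations (ref. [6], in the form stated in ref. [8]).

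**Guaranteed identification of compensatory perturbations.** Our algorithm only needs $A$ to be close to a matrix $W$ of small width. The choice $W=A$ is always allowed.

**Theorem 1.** *Let $r,\tau\ge1$ and $e^{-\tau}\le\kappa\le1$, and put*

$$G=e^{L^3\tau},\qquad \delta=\frac{\kappa}{3000\,Lr^2G^2}.\tag{3}$$

*Suppose we are given a matrix $W$ with $\|W\|\le1$ and $\|A-W\|\le\delta$, and a hierarchy of width at most $r$ for $W$. There is a deterministic algorithm that returns either an eligible state or the answer "none", with these properties:*

*(a) Any state it returns is $2\kappa$-successful.*

*(b) If a $\kappa$-successful state exists, it returns a state that costs no more than any $\kappa$-successful state.*

*(c) After $r^{O(1)}N^2\ln N$ operations that depend only on $W$ and the hierarchy, the number of operations is*

$$N\exp\!\big[O\big(r\tau(\tau+\ln r)^2\big)\big].\tag{4}$$

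The condition $\kappa\ge e^{-\tau}$ can always be met by increasing $\tau$.

Suppose that $x^*$ is asymptotically stable and that $\kappa$ is small enough for the ball of radius $2\kappa$ to lie in its basin. Every returned state then defines a compensatory perturbation. The algorithm returns one whenever the procedure of ref. [1] could succeed with the same $S$, $\kappa$ and $\tau$. The answer "none" proves that no procedure can pass that test. If we take $W=A$ and repeatedly double $\tau$, we find a compensatory perturbation whenever one exists at all.

The idea is to search over the signals that cross the cuts. An error can grow by a factor $e^{O(\tau)}$, so each signal must be known to $O(\tau)$ bits. At this accuracy an analytic signal is described by $O(\tau)$ coefficients on each of $O(\tau)$ time intervals. A cut therefore carries about $r\tau^3$ relevant bits, however many nodes lie on either side. The main difficulty is to keep rounding errors from accumulating across the hierarchy as $N$ grows (Methods).

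**Limits on any control algorithm.** Networks can use all of these bits, even when they are only required to reach the target eventually.

**Theorem 2.** *Let $r\ge1$ and $\tau\ge273$ be integers, and put $B=\lfloor(\tau-3)/90\rfloor$ and $\kappa=1/20$. From a 3-SAT formula with $m\le rB^3/4$ clauses one can construct, in time polynomial in $r$ and $\tau$, a network with at most $5m+r$ nodes such that:*

*(a) Assumptions 1–4 hold with $d=4$ and an absolute constant $L$. Every hierarchy has width at most $r$. An eligible perturbation lowers one variable of each accessible node within an interval.*

*(b) The target is an exponentially stable fixed point whose basin contains the ball of radius $2\kappa$ around it.*

*(c) If the formula is satisfiable, some eligible state is $\kappa$-successful. Otherwise, no eligible state lies in the basin of the target.*

*The network can be taken to be a star when $r=1$, and it has bounded degree when $\tau$ is fixed.*

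The exponential time hypothesis implies that 3-SAT with $m$ clauses cannot be solved in time $e^{o(m)}$ [9]. Under this hypothesis, no algorithm distinguishes the two cases in (c) in time $e^{o(r\tau^3)}N^{O(1)}$. This remains true if either $r$ or $\tau$ is held fixed.

The worst-case exponent is thus $\Theta(r\tau^3)$ for $\tau\ge\ln r$, and it is determined up to a factor $O(\ln^2r)$ for all $\tau\ge273$. Moreover, unless P = NP, no polynomial-time procedure succeeds on all controllable networks, even at bounded degree and fixed $\tau$ and $\kappa$. The combination of polynomial cost and complete success seen in the benchmarks of ref. [1] therefore cannot extend to general networks.

**Networks of small width.** The following facts bound the width of common models.

**Proposition 3.**

*(a) Adding a matrix of rank $q$ raises the width of any hierarchy by at most $2q$.*

*(b) A tree decomposition of width $k$ of the interaction graph gives a hierarchy of width at most $2d(k+1)$.*

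*(c) Eliminating nodes from a real or complex matrix by a Schur complement (Kron reduction) does not increase the least width.*

Planar graphs have efficiently computable tree decompositions of width $O(\sqrt N)$ [10]. At fixed $\tau$, Theorem 1 therefore handles every planar network in $\exp[O(\sqrt N\ln^2N)]$ operations. The exponential time hypothesis excludes $\exp[o(\sqrt N)]$ (Methods).

**Application to associative memories.** The oscillator memory studied in ref. [1] obeys

$$\dot\theta_i=\sum_jC_{ij}\sin(\theta_j-\theta_i)+\frac{\varepsilon}{N}\sum_j\sin2(\theta_j-\theta_i).$$

For $p$ stored patterns, the Hebbian matrix $C$ has rank and norm at most $p$. Take outputs proportional to $\sin\theta$, $\cos\theta$, $\sin2\theta$ and $\cos2\theta$. The coupling then has rank at most $2p+2$, so every hierarchy has width at most $4p+4$. For fixed $p$, $\varepsilon$ and $\tau$, constrained reprogramming is solved in $O(N)$ operations after preprocessing, although the coupling is all-to-all.

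The proof uses the target only through the 1-Lipschitz functions $|x_i-x_i^*|$, so phases may be compared modulo $2\pi$. A free common phase is handled by trying $O(1/\kappa)$ values, at the price of a constant factor in the tolerance.

**Application to power grids.** In the swing equations, generators with phases $\theta_i$ interact through $\operatorname{Re}\big(e^{-\mathrm i\theta_i}\sum_jY_{ij}e^{\mathrm i\theta_j}\big)$. Up to diagonal scaling, $Y$ is the Kron reduction of the admittance matrix of the physical grid, and it is generally dense.

If the physical grid has treewidth $k$, Proposition 3 gives width at most $2(k+1)$ over the complex numbers, and hence $4(k+1)$ over the reals. Suppose that powers, eligible frequencies and row sums are bounded, and that inertias and dampings lie between positive constants. Damping then keeps the frequencies bounded, and Theorem 1 applies. For each fault it gives either a frequency adjustment or a proof that no eligible adjustment meets the recovery test.

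**Application to signaling and genetic networks.** The signaling model of ref. [1] combines Hill functions, multilinear gates and linear decay on the unit cube. It has the form (1), with one input component for each regulator, and Hill functions with integer exponents are holomorphic near $[0,1]$. For bounded in-degree, Proposition 3(b) applies. A node that regulates all others adds at most one to the treewidth. With the counting cost, the returned control set is no larger than that of any $\kappa$-successful intervention.

For the diffusively coupled genetic switches of ref. [1], we may take $W=0$ and $r=1$ once the coupling is below $\delta$. This threshold is independent of size and topology, although it is far below the coupling simulated there.

## Discussion

The basin of a large nonlinear network is too complicated to map, but deciding whether it can be reached does not require a map. It is enough to enumerate what the parts of the network can signal to one another in the time available. Theorem 2 shows that, in the worst case, a comparable amount of work is also necessary. Local analysis does not reveal this difficulty: every network in that theorem has minus the identity as its Jacobian at the target.

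These results concern asymptotic cost. The constants in (4) are large, and we report no numerical experiments. Local search remains the natural first attempt on a given model. We treat node-wise constraints and an additive cost, which cover the applications in ref. [1] but not arbitrary joint constraints. The answer "none" refers to the chosen horizon, and linear scaling requires that the horizon and width stay bounded as $N$ grows. We do not know whether the term $\ln r$ in (4) can be removed.

## Methods

**A dictionary of signals.** The following is a standard entropy estimate for analytic functions [11], with constants independent of $N$.

**Lemma 4.** *For $0<\theta\le1/2$ there is an explicit set $\mathcal D(\theta)$ of $\exp[O(\tau\ln^2(1/\theta))]$ functions on $[0,\tau]$ with the following property. For every eligible orbit and every real row vector $p$ with $\|p\|\le1$, the function $p\,y(t)$ is uniformly within $\theta$ of a member of $\mathcal D(\theta)$.*

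*Proof.* Fix $t_0\in[0,\tau]$ and consider complex states within $1/(4L^2)$ of $x(t_0)$. By the Schwarz lemma, their outputs differ from $y(t_0)$ by at most $1/(2L)$. The same bound holds for the inputs, because $\|A\|\le1$. The vector field is thus holomorphic and bounded by $L$ on this polydisc. By Picard iteration, the orbit extends holomorphically to $|t-t_0|<\sigma=1/(4L^3)$ and stays in the polydisc.

Hence $p\,y(t_0+\sigma z)$ is bounded by 1 for $|z|<1$, and its Taylor coefficients lie in $[-1,1]$. Keep the first $\lceil\log_2(4/\theta)\rceil$ coefficients and round them to multiples of $\theta/2$. For $0\le z\le1/2$, truncation and rounding each contribute an error of at most $\theta/2$. Let $\mathcal D(\theta)$ consist of all functions given by such a polynomial on each of $\lceil2\tau/\sigma\rceil$ consecutive intervals. ∎

**Balancing the hierarchy.** The *height* of a cluster is its largest distance to a leaf below it. Rank decompositions can be balanced [12], and we need a version that balances every subtree.

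**Lemma 5.** *A hierarchy of width at most $r$ can be converted, in $O(N^2)$ operations, into one of width at most $R=6r$ that has at most $N2^{-(\ell-2)/3}$ clusters of height $\ell$.*

*Proof.* Call $C\setminus C'$ a *piece* if $C$ is an original cluster and $C'$ is empty or a cluster inside $C$. Since $\rho$ is symmetric and subadditive, every piece has $\rho\le2r$.

A piece with $m\ge2$ nodes is the union of the clusters $K_1,\dots,K_q$ hanging off the path from $C$ to $C'$. If $C'$ is empty, take $q=1$ and $K_1=C$. Choose $j$ so that the clusters before $K_j$, and those after it, each total at most $m/2$ nodes. Both unions are pieces. If $K_j$ has more than $m/2$ nodes, let $D\subseteq K_j$ be a minimal cluster with this property. Replace $K_j$ by $K_j\setminus D$ and the two children of $D$.

We now have at most five nonempty pieces, each with at most $m/2$ nodes. Join them by a binary tree of depth at most three whose intermediate clusters contain at most three pieces. Apply this step recursively, starting from $V$. There are $O(N)$ steps of cost $O(N)$, and the resulting width is at most $6r$.

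By induction, a piece with $m$ nodes has height at most $3\log_2m$. Any new cluster with $m$ nodes therefore has height at most $3\log_2m+2$. Clusters of equal height are disjoint, which gives the count. ∎

**Coordinates on the cuts.** We use the balanced hierarchy from now on. A *side* is a non-root cluster or its complement. For a side $Z$ and a row $k$ of $W$ belonging to a node outside $Z$, let $W_{k,Z}$ be the part of that row in the columns of $Z$.

Normalize the nonzero rows $W_{k,Z}$ to unit norm. Among them, choose a basis in which all of them have coefficients in $[-2,2]$. Such a basis, called a barycentric spanner, exists for any finite set of vectors of rank at most $R$ and can be found in $R^{O(1)}$ passes over the set [13]. Let $P_Z$ be the matrix of basis rows, and define the *signal* $s_Z=P_Zy_Z$. There is a unique row vector $\alpha_{k,Z}$ with

$$W_{k,Z}=\alpha_{k,Z}P_Z,\qquad\text{and}\qquad\|\alpha_{k,Z}\|\le2R\,\|W_{k,Z}\|.\tag{5}$$

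A non-root cluster $C$ with children $C_1,C_2$ defines three *splits* $Z=Z'\sqcup Z''$:

$$C=C_1\sqcup C_2,\qquad V\setminus C_1=(V\setminus C)\sqcup C_2,\qquad V\setminus C_2=(V\setminus C)\sqcup C_1.$$

Each row of $P_Z$ is a normalized row $W_{k,Z}$ with $k$ outside both $Z'$ and $Z''$. By (5), we can write $P_Z=[E'P_{Z'},\,E''P_{Z''}]$ with $\|[E',E'']\|\le2R$. Uniqueness in (5) then gives, for every $k$ outside $Z$,

$$s_Z=E's_{Z'}+E''s_{Z''},\qquad\alpha_{k,Z}E'=\alpha_{k,Z'},\qquad\alpha_{k,Z}E''=\alpha_{k,Z''}.\tag{6}$$

The cluster sizes sum to $O(N\ln N)$, so the blocks involved have $O(N^2\ln N)$ entries in total. Computing these matrices is the preprocessing in Theorem 1.

**The algorithm.** Extend $f_i$ and $h_i$ from their boxes to all real arguments by first projecting onto the boxes. This leaves eligible orbits unchanged. By Cauchy's estimate, the extensions have Lipschitz constants $L^2$ and $L$.

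Let $t_m=m\eta$ be a grid on $[0,\tau]$ with $\eta=\tau/\lceil L\tau/\delta\rceil$. Cover each $S_i$ by $O(\delta^{-d})$ cubes of side $\delta$. Keep a cheapest point of $S_i$ in each occupied cube as a *candidate*. For a cluster $C$ of height $\ell\ge1$, put $\theta_C=\delta/\ell^2$.

A *label* for a cluster $C$ with parent $D$ is a pair $(\tilde s_C,\tilde s_{V\setminus C})$ of guesses for its two signals. It has at most $R$ components, each taken from $\mathcal D(\theta_D)$. An *assignment* consists of an arrival index $m_*$, a candidate for each node and a label for each non-root cluster. It is *valid* if it passes three tests.

*Root test.* The labels of the two children of the root are the same pair in opposite order.

*Split test.* For each split at each non-root, non-leaf cluster $C$, and at all grid times,

$$|\tilde s_Z-E'\tilde s_{Z'}-E''\tilde s_{Z''}|\le3R\,\theta_C.\tag{7}$$

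*Leaf test.* Let $\alpha_i$ be the matrix whose rows are $\alpha_{k,V\setminus\{i\}}$ for the rows $k$ of node $i$. Starting from the candidate $\tilde x_i^0$, compute $\tilde y_i^m=h_i(\tilde x_i^m)$ and

$$\tilde x_i^{m+1}=\tilde x_i^m+\eta f_i\big(\tilde x_i^m,\;W_{ii}\tilde y_i^m+\alpha_i\tilde s_{V\setminus\{i\}}(t_m)\big).\tag{8}$$

We require

$$|\tilde s_{\{i\}}(t_m)-P_{\{i\}}\tilde y_i^m|\le6RLG\delta\ \text{ for all }m,\qquad|\tilde x_i^{m_*}-x_i^*|\le\tfrac32\kappa.\tag{9}$$

For each $m_*$, the algorithm works upward from the leaves. For each label of a cluster, it stores the least cost of passing all tests within that cluster. At a leaf it tries all candidates. At any other cluster it tries all pairs of labels of the children. The tests inside a cluster interact with those outside only through its label, so this finds a cheapest valid assignment. The algorithm returns the candidates of that assignment, or "none" if no assignment is valid.

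**Proof of the guarantees.** We use one error estimate twice. Let $z(t)$ be an eligible orbit, or its component at one node, and suppose that $\dot z=\Phi(z,t)$ with $\Phi$ being $L^3$-Lipschitz in $z$. Let $\tilde z^m$ follow Euler's method for $\Phi$ with an error of at most $L^2\iota$ in each velocity. An input error of size $\iota$ has this effect.

The true velocity is $L^4$-Lipschitz in time. The errors $e_m=|\tilde z^m-z(t_m)|$ therefore obey $e_{m+1}\le(1+\eta L^3)e_m+\eta(L^2\iota+L^4\eta)$. Since $L\eta\le\delta$,

$$e_m\le G\,(e_0+\iota+\delta).\tag{10}$$

*Proof of Theorem 1(b).* Take a $\kappa$-successful state. At each node, choose the candidate from a cube containing it, which does not raise the cost. By Lemma 4, choose labels that approximate the true signals to their prescribed resolutions, using the same pair at the root. Let $t_{m_*}$ be the last grid time not later than an arrival time.

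All labels in (7) have error at most $\theta_C$. By (6), the residual is at most $(1+2R)\theta_C$, so the split tests hold.

At node $i$, put $v(t)=u_i(t)-W_{ii}y_i(t)$ and $\Phi(z,t)=f_i(z,W_{ii}h_i(z)+v(t))$. By (5) and $\|A-W\|\le\delta$, the term $\alpha_i\tilde s_{V\setminus\{i\}}$ differs from $v$ by at most $(2R+1)\delta$. Equation (10) gives $|\tilde x_i^m-x_i(t_m)|\le5RG\delta$. The two quantities in (9) are then at most $\delta+5RLG\delta$ and $\kappa+\delta+5RG\delta$. Both meet their bounds, so the assignment is valid. ∎

*Proof of Theorem 1(a).* Take a valid assignment, a grid time and a row $k$ of node $i$. Write $\xi_Z$ for the residual vector in (7), or for the signal residual in (9) when $Z$ is a leaf. For a split of a side not containing $i$, equation (6) gives

$$\alpha_{k,Z}\tilde s_Z=\alpha_{k,Z'}\tilde s_{Z'}+\alpha_{k,Z''}\tilde s_{Z''}+\alpha_{k,Z}\xi_Z.$$

For a leaf $Z=\{j\}$ with $j\ne i$, we have $\alpha_{k,Z}\tilde s_Z=W_{k,\{j\}}\tilde y_j+\alpha_{k,Z}\xi_Z$.

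Start from $Z=V\setminus\{i\}$ and apply these identities moving away from $i$ in the tree, crossing the root by the root test. Each residual enters once, with coefficient $\alpha_{k,Z}$, so no products of the matrices $E',E''$ build up. Summing over the sides encountered and using (5),

$$\Big|\alpha_{k,V\setminus\{i\}}\tilde s_{V\setminus\{i\}}-\sum_{j\ne i}W_{k,\{j\}}\tilde y_j\Big|\le2R\sum_Z\|W_{k,Z}\|\,|\xi_Z|=2R\sum_{j\ne i}\|W_{k,\{j\}}\|\sum_{Z\ni j}|\xi_Z|.\tag{11}$$

The inner sum contains the leaf residual of $j$ and at most one split residual for each cluster on the path from $i$ to $j$. Each height occurs at most twice on this path. The inner sum is therefore at most

$$6RLG\delta+6R\delta\sum_{\ell\ge1}\ell^{-2}\le18RLG\delta.$$

Thus (11) is at most $36R^2LG\delta$, independently of $N$. Replacing $W$ by $A$ adds at most $\delta$.

Taken together, the sequences (8) are Euler's method for the whole network with input error at most $37R^2LG\delta$. By (10), they stay within $38R^2LG^2\delta<\kappa/2$ of the true orbit from the returned state. By (9), that orbit is within $2\kappa$ of $x^*$ at time $t_{m_*}$. ∎

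*Proof of Theorem 1(c).* We have $\ln(1/\delta)=O(\tau+\ln r)$. Charge the work at each non-root cluster to its parent, and the work at the root to the root. By Lemma 4, the charge to a cluster of height $\ell$, including all candidates, grid times and arrival indices, is at most

$$\exp\big[a(\tau+\ln r)^2+a\ln^2\ell\big],\qquad 2\le a=O(r\tau).$$

If $\ell\le a^2$, then $a\ln^2\ell\le4a\ln^2a$. Otherwise, $a\ln^2\ell\le\sqrt\ell\,\ln^2\ell\le\ell/10+O(1)$. By Lemma 5, the total work is at most

$$N\exp\big[a(\tau+\ln r)^2+O(a\ln^2a)\big]\sum_{\ell\ge1}2^{-(\ell-2)/3}e^{\ell/10}.$$

The series converges and $\ln a=O(\tau+\ln r)$, which gives (4). ∎

**Construction of hard networks.** Take a formula with $m$ clauses of at most three literals. Give each occurrence of a variable its own bit, and chain the copies of each variable by equations $b-b'=0$. For each clause, require its literals and two new bits to sum to 3.

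This gives at most $4m$ affine equations in at most $5m$ bits, with a binary solution exactly when the formula is satisfiable. Each equation involves at most five bits, with coefficients $\pm1$. Each bit occurs in at most three equations. Every residual lies in $[-3,3]$ when the bits range over $[0,1]$.

Pad the system with trivial equations and index the residuals as $e_{ikl}(b)$, with $1\le i\le r$, $1\le k\le B^2$ and $1\le l\le B$. Define

$$Q_{ik}(b)=\sum_{l=1}^B4^{-l}e_{ikl}(b)=\gamma_{ik0}+\sum_{j\ge1}\gamma_{ikj}b_j.$$

Then $|\gamma_{ik0}|\le1$ and $\sum_{j\ge1}|\gamma_{ikj}|\le2$. Also, $\sum_k|\gamma_{ikj}|\le1$ for each $j\ge1$.

For binary $b$, the number $4^BQ_{ik}(b)$ is an integer. Repeated reduction modulo 4 shows that it vanishes only if all $B$ residuals vanish. A violated equation therefore gives some $|Q_{ik}(b)|\ge4^{-B}$.

The network has one *sender* for each bit $j$ and one *receiver* for each index $i$. Put $T=90B$. Each node has four variables obeying

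$$\dot\phi=q(\phi):=1-e^{\phi-T},\qquad\dot a=-a,\qquad\dot v=-v,\qquad\dot w=(1-w)\big[(2q(\phi)-1+2w)\,w+g\big].\tag{12}$$

The variable $\phi$ is a clock. The switch $w$ amplifies the drive $g$ while the clock runs, and it becomes bistable when the clock stops.

Sender $j$ has no input and has $g=a^2(v-a)^2$. For each of the at most three receivers $i$ whose equations contain $b_j$, it has an output component

$$e^{-2B}\,a\sum_k\gamma_{ikj}\cos(k\phi/B).$$

Receiver $i$ has no output. Its single input $u$ is the sum of the outputs addressed to it, each with weight $1/(5B^3)$. Its drive is

$$g=\Big(u+\nu v\sum_k\gamma_{ik0}\cos(k\phi/B)\Big)^2,\qquad\nu=\frac{e^{-2B}}{5B^3}\ge e^{-4B},$$

where the last inequality uses $B\ge3$.

Initially $\phi=w=0$ and $a=v=1$ at every node. The intervention may lower the variable $a$ of sender $j$ to any $b_j\in[0,1]$. The target has $\phi=T$ and $a=v=w=0$ at every node. On eligible orbits all clocks agree, and the drives of senders and receivers are, respectively,

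$$g_j=b_j^2(1-b_j)^2e^{-4t},\qquad g_i=\nu^2e^{-2t}\Big(\sum_kQ_{ik}(b)\cos(k\phi/B)\Big)^2.\tag{13}$$

*Proof of Theorem 2(a).* Eligible orbits stay in the boxes $[0,T]\times[0,1]^3$. Within complex distance 1 of these boxes, $|\cos(k\phi/B)|\le e^B$, so outputs are at most $2e^{-B}<1$. Take $U_i=[-1,1]^4$. Since $\nu B^2e^B<1$, the right sides of (12) are bounded by an absolute constant on the required complex neighborhoods.

Each receiver has at most $5B^3$ senders, so $\|A\|\le1$. At most $r$ rows of $A$ are nonzero, and each contributes to only one of the two ranks in (2). Every hierarchy thus has width at most $r$. The claims about stars and degrees follow from the construction. ∎

*Proof of Theorem 2(b).* The drives vanish to second order at $x^*$, so the Jacobian there is minus the identity. Start anywhere within $0.1$ of $x^*$. Then each $\phi$ tends monotonically to $T$, with $|q|\le0.11$. We also have $|a|,|v|\le0.1e^{-t}$ and $0\le g\le10^{-3}e^{-2t}$.

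For $|w|\le0.1$ we have $2q-1+2w<-1/2$. This interval is therefore invariant, and on it $d|w|/dt\le-0.45|w|+1.1g$. Hence $w\to0$. ∎

*Proof of Theorem 2(c).* If $b$ is a binary solution, all drives in (13) vanish and $w\equiv0$. The clock satisfies $e^{T-\phi}=1+(e^T-1)e^{-t}$. At time $\tau\ge T+3$, every variable is therefore within $e^{-3}<\kappa$ of its target.

Now suppose that the formula is unsatisfiable, and take any eligible $b$. For $t\le T-2$ we have $\phi\le t$, so $3/4\le q\le1$. We first show that some node has

$$\int_0^{5B}g\,dt\ge e^{-21B}.\tag{14}$$

If some $b_j(1-b_j)\ge4^{-B}/8$, the integral at sender $j$ is at least $16^{-B}/300$, which suffices.

Otherwise, $b$ is within $4^{-B}/4$ of a binary vector. That vector violates an equation, so $|Q_{ik}(b)|\ge4^{-B}/2$ for some $i$ and $k$. We have $\phi(5B)>\pi B$ and $d\phi\le dt$. Orthogonality of the cosines on $[0,\pi B]$ then gives

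$$\int_0^{5B}g_i\,dt\ge\nu^2e^{-10B}\cdot\frac{\pi B}{2}\cdot\frac{16^{-B}}4\ge e^{-21B}.$$

Consider a node satisfying (14). If $w<1/2$ throughout $[0,T-2]$, then $\dot w\ge w/4+g/2$ there. It follows that

$$w(T-2)\ge\tfrac12e^{-21B}e^{(T-2-5B)/4}=\tfrac12e^{(B-2)/4}>\tfrac12,$$

a contradiction. Thus $w$ reaches $1/2$. Since $q,g\ge0$, we have $\dot w\ge0$ on $[1/2,1]$, so the orbit does not converge to $x^*$. ∎

For the planar bound, start from planar 3-SAT, to which 3-SAT reduces with a quadratic increase in size [14]. Take $B=3$, give each nontrivial equation its own receiver, and chain the copies of each variable in their cyclic order in the drawing. The network is planar and has size linear in the planar formula. An $\exp[o(\sqrt N)]$ algorithm would thus solve 3-SAT in time $e^{o(m)}$.

**Bounds on the width.** *Proof of Proposition 3.* Part (a) follows from subadditivity of rank.

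For (b), duplicate bags to make the decomposition a binary tree in which each node is attached as a leaf to a bag containing it. Delete branches with no node attached and suppress vertices with one child. Every link crossing the cut defined by a tree edge has an endpoint in one fixed bag adjacent to that edge. The nonzero entries of each block in (2) are therefore covered by a total of $d(k+1)$ rows and columns.

For (c), fix a cut and eliminate one index $v$ on the side $Z$. The new entries are $Y_{ij}-Y_{iv}Y_{vj}/Y_{vv}$. This performs row operations on $Y_{Z,V\setminus Z}$ and column operations on $Y_{V\setminus Z,Z}$, and then deletes a row and a column. Neither rank increases. Repeat for all eliminated indices, and restrict the hierarchy to the remaining nodes.

If a pivot vanishes, add a small generic multiple of the identity, which leaves both initial blocks unchanged. The Schur complement is continuous wherever it is defined, and upper bounds on rank persist in the limit. ∎

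## Supplementary Discussion

**Relation to earlier work.** Optimization methods have been developed for noise-induced switching [15] and for the smallest perturbations that leave a basin [16,17]. Like ref. [1], they do not certify a global solution. Feedback-vertex-set control does carry a guarantee [18], but it overrides the chosen nodes for a sustained period. Guarantees for switching by pulses are available for monotone systems [19].

Allowing a gap between tolerances follows the idea of $\delta$-complete decision procedures [20]. Those procedures and grid-based reachability methods apply to general dynamics, with worst-case bounds at least exponential in the dimension. Decomposition is exact for special systems with self-contained subsystems [21]. For general interconnections, methods based on dependency graphs [22] or message passing over tree decompositions [23] give outer approximations of reachable sets. Theorem 1 gives a two-sided guarantee with an error independent of $N$.

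The closest algorithmic precedents are the bounded-treewidth results for polynomial optimization and power flow [3,4], and dynamic programming over node histories in freezing automata networks [5]. Treating whole trajectories as interface variables also underlies waveform relaxation [24] and message passing for spreading processes [25]. Nested bases like those in (6) are standard for hierarchical matrices, as is the preservation of off-diagonal rank under elimination [26]. To our knowledge, the certified algorithm for continuous flows of bounded width and the matching exponent $r\tau^3$ are new.

## References

1. Cornelius, S. P., Kath, W. L. & Motter, A. E. Realistic control of network dynamics. *Nat. Commun.* **4**, 1942 (2013).
2. Liu, Y.-Y. & Barabási, A.-L. Control principles of complex systems. *Rev. Mod. Phys.* **88**, 035006 (2016).
3. Bienstock, D. & Muñoz, G. LP approximations to mixed-integer polynomial optimization problems. arXiv:1501.00288 (2015).
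4. Dvijotham, K. *et al.* Graphical models for optimal power flow. arXiv:1606.06512 (2016).
5. Goles, E., Montealegre, P., Ríos-Wilson, M. & Theyssier, G. On the impact of treewidth in the computational complexity of freezing dynamics. arXiv:2005.11758 (2020).
6. Oum, S. & Seymour, P. Approximating clique-width and branch-width. *J. Combin. Theory Ser. B* **96**, 514–528 (2006).
7. Kanté, M. M. & Rao, M. The rank-width of edge-coloured graphs. *Theory Comput. Syst.* **52**, 599–644 (2013).
8. Korhonen, T. & Oum, S. Branch-width of connectivity functions is fixed-parameter tractable. arXiv:2601.04756 (2026).
9. Impagliazzo, R., Paturi, R. & Zane, F. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.* **63**, 512–530 (2001).
10. Lipton, R. J. & Tarjan, R. E. A separator theorem for planar graphs. *SIAM J. Appl. Math.* **36**, 177–189 (1979).
11. Kolmogorov, A. N. & Tikhomirov, V. M. ε-entropy and ε-capacity of sets in function spaces. *Uspekhi Mat. Nauk* **14**(2), 3–86 (1959).
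12. Courcelle, B. & Kanté, M. M. Graph operations characterizing rank-width and balanced graph expressions. In *Proc. WG* (2007).
13. Awerbuch, B. & Kleinberg, R. Online linear optimization and adaptive routing. *J. Comput. Syst. Sci.* **74**, 97–114 (2008).
14. Lichtenstein, D. Planar formulae and their uses. *SIAM J. Comput.* **11**, 329–343 (1982).
15. Wells, D. K., Kath, W. L. & Motter, A. E. Control of stochastic and induced switching in biophysical networks. *Phys. Rev. X* **5**, 031036 (2015).
16. Klinshov, V. V., Nekorkin, V. I. & Kurths, J. Stability threshold approach for complex dynamical systems. arXiv:1504.04476 (2015).
17. Halekotte, L. & Feudel, U. Minimal fatal shocks in multistable complex networks. *Sci. Rep.* **10**, 11783 (2020).
18. Fiedler, B., Mochizuki, A., Kurosawa, G. & Saito, D. Dynamics and control at feedback vertex sets. I. *J. Dyn. Differ. Equ.* **25**, 563–604 (2013).
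19. Sootla, A., Oyarzún, D., Angeli, D. & Stan, G.-B. Shaping pulses to control bistable systems: analysis, computation and counterexamples. *Automatica* **63**, 254–264 (2016).
20. Gao, S., Avigad, J. & Clarke, E. M. δ-complete decision procedures for satisfiability over the reals. In *Proc. IJCAR* (2012).
21. Chen, M. *et al.* Decomposition of reachable sets and tubes for a class of nonlinear systems. arXiv:1611.00122 (2016).
22. Li, A. & Chen, M. Guaranteed-safe approximate reachability via state dependency-based decomposition. arXiv:1909.13039 (2019).
23. Sankaranarayanan, S. Reachability analysis using message passing over tree decompositions. In *Proc. CAV* (2020).
24. Lelarasmee, E., Ruehli, A. E. & Sangiovanni-Vincentelli, A. L. The waveform relaxation method for time-domain analysis of large scale integrated circuits. *IEEE Trans. Comput.-Aided Des.* **1**, 131–145 (1982).
25. Altarelli, F., Braunstein, A., Dall'Asta, L. & Zecchina, R. Optimizing spread dynamics on graphs by message passing. *J. Stat. Mech.* P09011 (2013).
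26. Xia, J., Chandrasekaran, S., Gu, M. & Li, X. S. Fast algorithms for hierarchically semiseparable matrices. *Numer. Linear Algebra Appl.* **17**, 953–976 (2010).
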